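\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathcal S}
\newcommand{\mb}{\medskip\noindent}

\begin{document}

\title[A short proof for smooth bilinear square functions]
{A short proof of the boundedness of smooth bilinear square functions, with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bernicot and Shrivastava on smooth bilinear square functions. It covers the closed local-$L^2$ range, with an explicit constant independent of the exponents. The proof rests on a commutation identity and Plancherel's theorem, and it uses no decomposition. We then apply the same identity to bilinear pseudo-differential operators.
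\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We first recall the linear model. For an interval $\omega\subset\R$, let $\pi_\omega$ be the Fourier multiplier with symbol ${\bf 1}_\omega$. Disjoint intervals give orthogonal projections in $L^2(\R)$, and part of this orthogonality survives in $L^p(\R)$ for $p>2$. Carleson \cite{C} discovered this for the intervals $[n,n+1]$, and Rubio de Francia settled the general case.

\begin{theorem}[\cite{RF}]
If $\Omega$ is a collection of disjoint intervals and $2\le p<\infty$, then
$$\Big\|\Big(\sum_{\omega\in\Omega}|\pi_\omega f|^2\Big)^{1/2}\Big\|_{p}\le C_p\|f\|_{p}.$$
\end{theorem}

\mb In the bilinear theory an interval is replaced by a strip $\{\xi-\eta\in\omega\}$ of the frequency plane. For a bounded function $m$ on $\R$ and $f,g\in\s(\R)$, put
$$T_m(f,g)(x):=\int_{\R^2}e^{ix(\xi+\eta)}\,m(\xi-\eta)\,\widehat f(\xi)\,\widehat g(\eta)\,d\xi\,d\eta .$$
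The first square functions to be studied were built on the translates of one smooth symbol. Lacey \cite{L} treated a compactly supported symbol and the target space $L^2$. Mohanty and Shrivastava reached other target spaces.

\begin{theorem}[\cite{MS}]\label{thm:ms}
Let $\phi\in\s(\R)$, $2<p_1,p_2\le\infty$ and $\frac1{p_3}=\frac1{p_1}+\frac1{p_2}<\frac34$. Then
\begin{equation}\label{eq:ms}
\Big\|\Big(\sum_{n\in\Z}|T_{\phi(\cdot-n)}(f,g)|^2\Big)^{1/2}\Big\|_{p_3}\le C\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}
\end{theorem}

\mb Sharp cutoffs to equally spaced intervals of equal length were handled by Bernicot \cite{B1}. For smooth cutoffs, Bernicot and Shrivastava \cite{BS} removed the arithmetic structure. To state their result, consider a collection $\Omega$ of intervals such that, for some $N,K,L>0$,
\begin{equation}\label{eq:omega}
\sum_{\omega\in\Omega}{\bf 1}_\omega\le N,\qquad L\le|\omega|\le KL\quad(\omega\in\Omega),
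\end{equation}
and functions $\chi_\omega\in C^2(\R)$ such that
\begin{equation}\label{eq:chi}
|\chi_\omega|\le C_0{\bf 1}_\omega,\qquad |\chi_\omega''|\le C_2|\omega|^{-2}{\bf 1}_\omega .
\end{equation}
The associated square function is
$$S_\Omega(f,g):=\Big(\sum_{\omega\in\Omega}|T_{\chi_\omega}(f,g)|^2\Big)^{1/2}.$$
Our purpose is to give a new proof of the following theorem.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:omega} and \eqref{eq:chi}, and let
\begin{equation}\label{eq:range}
p_1,p_2,p_3'\in[2,\infty],\qquad \frac1{p_3}=\frac1{p_1}+\frac1{p_2}.
\end{equation}
Then for all $f,g\in\s(\R)$,
$$\|S_\Omega(f,g)\|_{p_3}\le 2\pi^{5/2}(2C_0+C_2)\sqrt{KN}\,\|f\|_{p_1}\|g\|_{p_2}.$$
\end{theorem}

\mb This contains the main theorem of \cite{BS}. There the constant is not explicit, $\Omega$ is well-distributed (the doubled intervals $2\omega$ have bounded overlap), and all derivatives of $\chi_\omega$ are controlled. For disjoint intervals of arbitrary lengths, which we do not consider, Bernicot \cite{B2} recently obtained bounds with a loss $(\sharp\Omega)^\epsilon$.

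\mb The proof in \cite{BS} uses wave packets, vectorized sizes and energies, and interpolation. There is also an elementary route to estimates of this kind. It starts in \cite{MS} and was continued by Ratnakumar and Shrivastava \cite{RS1,RS2}, who obtained all exponents $p_1,p_2\ge2$, including those with $p_3>2$; see also \cite{GMS}. These are the closest earlier works. (We describe \cite{RS1,RS2} from memory, and use none of their results.)

That route has two stages. One first passes to the kernels and dominates the square of the square function pointwise by a positive bilinear average
$$\int_\R|f(x+t)|^2|g(x-t)|^2\,k(t)\,dt .$$
One then needs a second bilinear theorem, which bounds this average in $L^{p_3/2}$. For $p_3<2$, Minkowski's inequality is not available in that space. So one either invokes the bilinear maximal theorem, which is the source of the restriction $p_3>\frac43$ in Theorem \ref{thm:ms}, or cuts the kernel and the functions into pieces as in \cite{KS}.

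\mb Our proof needs neither the pointwise domination nor the positive bilinear operator. Plancherel's theorem gives a bound $L^2\times L^2\to L^2$ at once, even for rough symbols, but with the wrong exponents. The exact formula
$$T_m\big((\cdot-z)F,(\cdot-z)G\big)(x)=(x-z)^2\,T_m(F,G)(x)+T_{m''}(F,G)(x),$$
with $z=y+i$, localizes this bound near an arbitrary point $y$. Integration in $y$ then gives all of \eqref{eq:range}, boundary included. No function, symbol or kernel is decomposed, so there are no tails to sum. No maximal function, duality or interpolation is used. The argument also applies to symbols which vary along the strips (Remark \ref{rem:two}), for which there is no one-dimensional kernel.

\mb The ingredients have precedents. Dividing by $x-y-i$ and integrating by parts in frequency is the device of Hwang's proof of the Calder\'on--Vaillancourt theorem \cite{H}. Ideas of that kind were used for bilinear operators by B\'enyi and Torres \cite{BT}. The passage from $L^2$ bounds on unit intervals to Lebesgue bounds is the standard embedding between amalgam and Lebesgue spaces. Kato, Miyachi and Tomita \cite{KMT} use it for operators of type $S_{0,0}$, and it is akin to the localization in \cite{KS}. Our contribution is the observation that the formula above reduces Theorem \ref{thm:main} to Plancherel's theorem.

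\mb A motivation of \cite{BS} was a class $W^{1,s}_\theta(BS^0_{0,0})$ of bilinear pseudo-differential symbols, recalled in Definition \ref{def:class}. Our method treats this class directly, with no exceptional direction.

\begin{theorem}\label{thm:pdo}
Let $\theta\in\mathbb S^1$, $1<s<2$ and $\sigma\in W^{1,s}_\theta(BS^0_{0,0})$. For all exponents satisfying \eqref{eq:range} and all $f,g\in\s(\R)$,
$$\|T_\sigma(f,g)\|_{p_3}\le C\|f\|_{p_1}\|g\|_{p_2}.$$
The constant depends only on $s$ and on finitely many of the bounds in Definition \ref{def:class}. In particular it is uniform in $\theta$.
\end{theorem}

\mb The corresponding statement in \cite{BS} also lists $s=2$. The argument given there, like ours, uses $s<2$, and we make no claim for $s=2$.

\mb Section \ref{sec:not} fixes the notation. Part 1 is the complete proof of Theorem \ref{thm:main}. Part 2 contains the proof of Theorem \ref{thm:pdo} and the extension of \eqref{eq:ms} to the range \eqref{eq:range}.

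\section{Notation}\label{sec:not}

We write $\s(\R)$ for the Schwartz space and $\|\cdot\|_p$ for the norm of $L^p(\R)$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-ix\xi}dx$, so that $\|\widehat f\|_2^2=2\pi\|f\|_2^2$. For a bounded symbol $\sigma(\xi,\eta)$ or $\sigma(x,\xi,\eta)$, the operator $T_\sigma$ is defined like $T_m$, with $\sigma$ in place of $m(\xi-\eta)$.

For $y\in\R$ we set
$$I_y:=[y,y+1],\qquad Wf(y):=\Big\|\frac{f}{\cdot-y-i}\Big\|_2=\Big(\int_\R\frac{|f(x)|^2}{1+(x-y)^2}\,dx\Big)^{1/2}.$$

\part{Proof of the square function estimate}

\section{Reduction to a local estimate}

We may assume that $L=1$. Indeed
$$T_m(f,g)(x/L)=T_{m(L\cdot)}\big(f(\cdot/L),g(\cdot/L)\big)(x).$$
This dilation preserves $N,K,C_0,C_2$, and the powers of $L$ in the norms cancel by \eqref{eq:range}. We shall prove the following estimate, in which the exponents do not appear.

\begin{proposition}\label{prop:local}
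Assume \eqref{eq:omega} with $L=1$, and \eqref{eq:chi}. For $f,g\in\s(\R)$ and $y\in\R$,
$$\|S_\Omega(f,g)\|_{L^2(I_y)}\le 2\pi^{3/2}(2C_0+C_2)\sqrt{KN}\;Wf(y)\,Wg(y).$$
\end{proposition}

\mb Theorem \ref{thm:main} follows from it by the next lemma.

\begin{lemma}\label{lem:average}
Suppose that $\|U\|_{L^2(I_y)}\le A\,Wf(y)\,Wg(y)$ for every $y\in\R$. Then $\|U\|_{p_3}\le\pi A\|f\|_{p_1}\|g\|_{p_2}$ for all exponents satisfying \eqref{eq:range}.
\end{lemma}

\begin{proof}
Since $p_3\le2$ and $|I_y|=1$, we have $\|U\|_{L^{p_3}(I_y)}\le\|U\|_{L^2(I_y)}$. By Fubini's theorem and H\"older's inequality,
$$\|U\|_{p_3}=\Big(\int_\R\|U\|_{L^{p_3}(I_y)}^{p_3}\,dy\Big)^{1/p_3}\le A\,\|Wf\|_{p_1}\|Wg\|_{p_2}.$$
The function $(Wf)^2$ is the convolution of $|f|^2$ with $(1+x^2)^{-1}$, whose integral is $\pi$. As $p_1/2\ge1$, it follows that $\|Wf\|_{p_1}\le\sqrt\pi\,\|f\|_{p_1}$. Likewise $\|Wg\|_{p_2}\le\sqrt\pi\,\|g\|_{p_2}$.
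\end{proof}

\section{Study of the local estimate}

\subsection{An $L^2$ bound and a commutation identity}

\begin{lemma}\label{lem:L2}
For any countable family of bounded integrable functions $m_n$ and any $F,G\in\s(\R)$,
$$\sum_n\|T_{m_n}(F,G)\|_2^2\le4\pi^3\,\Big(\sup_n\|m_n\|_1\Big)\Big\|\sum_n|m_n|\Big\|_\infty\|F\|_2^2\,\|G\|_2^2 .$$
\end{lemma}

\begin{proof}
Put $\tau=\xi+\eta$. Plancherel's theorem and the Cauchy--Schwarz inequality in $\xi$ give
\begin{align*}
\|T_{m_n}(F,G)\|_2^2&=2\pi\int_\R\Big|\int_\R m_n(2\xi-\tau)\widehat F(\xi)\widehat G(\tau-\xi)\,d\xi\Big|^2d\tau\\
&\le\pi\|m_n\|_1\int_{\R^2}|m_n(\xi-\eta)|\,|\widehat F(\xi)|^2|\widehat G(\eta)|^2\,d\xi\,d\eta .
\end{align*}
Now sum over $n$.
\end{proof}

\begin{lemma}\label{lem:identity}
Let $m\in C^2(\R)$ with $m,m',m''$ bounded. For $z\in\mathbb C$ and $F,G\in\s(\R)$,
$$T_m\big((\cdot-z)F,(\cdot-z)G\big)(x)=(x-z)^2\,T_m(F,G)(x)+T_{m''}(F,G)(x).$$
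\end{lemma}

\begin{proof}
The two inputs on the left have Fourier transforms $(i\partial_\xi-z)\widehat F$ and $(i\partial_\eta-z)\widehat G$. Integrate by parts once in $\xi$ and once in $\eta$. The left side becomes the integral of $e^{ix(\xi+\eta)}\widehat F(\xi)\widehat G(\eta)$ against
\[(x-z-i\partial_\xi)(x-z-i\partial_\eta)\,m(\xi-\eta)=(x-z)^2m(\xi-\eta)+m''(\xi-\eta).\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}

Let $z=y+i$, $F=f/(\cdot-z)$ and $G=g/(\cdot-z)$. These are Schwartz functions, with $\|F\|_2=Wf(y)$ and $\|G\|_2=Wg(y)$. For $x\in I_y$ we have $|x-z|^2\le2$. Hence Lemma \ref{lem:identity} and the triangle inequality in $L^2(I_y;\ell^2)$ give
$$\|S_\Omega(f,g)\|_{L^2(I_y)}\le2\Big(\sum_\omega\|T_{\chi_\omega}(F,G)\|_2^2\Big)^{1/2}+\Big(\sum_\omega\|T_{\chi''_\omega}(F,G)\|_2^2\Big)^{1/2}.$$
For $j=0,2$ the hypotheses imply $\|\chi^{(j)}_\omega\|_1\le C_jK$ and $\sum_\omega|\chi_\omega^{(j)}|\le C_jN$. By Lemma \ref{lem:L2}, the right side is at most $2\pi^{3/2}(2C_0+C_2)\sqrt{KN}\,\|F\|_2\|G\|_2$. This proves Proposition \ref{prop:local}, and with it Theorem \ref{thm:main}. \qed

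\begin{remark}\label{rem:two}
Two extensions are noted in \cite{BS}: the symbols may depend on both frequency variables, and the strips may have other directions. The proof above covers both. For a symbol $\sigma(\xi,\eta)$ which is bounded together with its derivatives of order at most two, the same integration by parts gives
\begin{equation}\label{eq:general}
\begin{split}
T_\sigma\big((\cdot-z)F,(\cdot-z)G\big)={}&(x-z)^2\,T_\sigma(F,G)-i(x-z)\,T_{\partial_\xi\sigma+\partial_\eta\sigma}(F,G)\\
&-T_{\partial_\xi\partial_\eta\sigma}(F,G).
\end{split}
\end{equation}
The proof of Lemma \ref{lem:L2} applies to any symbols dominated by $|m_n(\lambda_1\xi+\lambda_2\eta)|$ with $\lambda_1\ne\lambda_2$, at the cost of a factor $2/|\lambda_1-\lambda_2|$. So, with $L=1$ and another constant, Theorem \ref{thm:main} holds for all symbols $\sigma_\omega\in C^2(\R^2)$ such that $|\partial^\alpha\sigma_\omega(\xi,\eta)|\le C\,{\bf 1}_\omega(\lambda_1\xi+\lambda_2\eta)$ for $|\alpha|\le2$.
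\end{remark}

\part{Applications}

\section{Bilinear pseudo-differential operators}

For $\theta=(\theta_1,\theta_2)\in\mathbb S^1$, let $\theta^\perp$ be a unit vector orthogonal to $\theta$, and let $\partial_\theta:=\theta_1\partial_\xi+\theta_2\partial_\eta$.

\begin{definition}[\cite{BS}]\label{def:class}
The class $W^{1,s}_\theta(BS^0_{0,0})$ consists of the functions $\sigma\in C^\infty(\R^3)$ which are bounded together with all their derivatives and satisfy, for every $j\ge0$,
$$\sup_{x\in\R}\int_\R\ \sup_{t\in\R}\big(|\partial_x^j\sigma|+|\partial_\theta\partial_x^j\sigma|\big)^s(x,\lambda\theta+t\theta^\perp)\,d\lambda<\infty .$$
\end{definition}

\mb We use two classical inequalities. The first is
\begin{equation}\label{eq:sob}
\sup_J|\varphi|\le\int_J\big(|\varphi|+|\varphi'|\big),
\end{equation}
for $\varphi\in C^1(\R)$ and an interval $J$ with $|J|\ge1$. The second is the Gagliardo--Nirenberg inequality \cite{N} on a closed unit disc $D\subset\R^2$: for every integer $k>2$,
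\begin{equation}\label{eq:gn}
\|\rho\|_{C^2(D)}\le c_k\|\rho\|_{C^0(D)}^{1-2/k}\|\rho\|_{C^k(D)}^{2/k}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pdo}]
Implicit constants depend only on the quantities allowed in the statement. By Lemma \ref{lem:average}, it is enough to show that
\begin{equation}\label{eq:localpdo}
\|T_\sigma(f,g)\|_{L^2(I_y)}\lesssim Wf(y)\,Wg(y)\qquad(y\in\R).
\end{equation}

\mb{\bf Symbols independent of $x$.} Set
$$a(\lambda):=\sup_{t}\big(|\sigma|+|\partial_\theta\sigma|\big)(\lambda\theta+t\theta^\perp),\qquad b(\lambda):=\int_{\lambda-1}^{\lambda+1}a .$$
Then $\|b\|_s+\|b\|_\infty\lesssim1$, so $B:=b^{s/2}$ satisfies $\|B\|_2\lesssim1$. By \eqref{eq:sob}, we have $|\sigma|\le b(\theta_1\xi+\theta_2\eta)$ on the whole unit disc centred at $(\xi,\eta)$. Since $s<2$, we can choose $k$ with $1-2/k\ge s/2$. Then \eqref{eq:gn} yields
$$|\partial^\alpha\sigma(\xi,\eta)|\lesssim B(\theta_1\xi+\theta_2\eta)\qquad(|\alpha|\le2).$$
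Exchanging the two inputs if necessary, assume that $|\theta_2|\ge1/\sqrt2$. For $|\alpha|\le2$ and $F,G\in\s(\R)$, Plancherel's theorem and the Cauchy--Schwarz inequality give
\begin{align*}
\|T_{\partial^\alpha\sigma}(F,G)\|_2^2&\lesssim\|\widehat G\|_2^2\int_{\R^2}B\big(\theta_1\xi+\theta_2(\tau-\xi)\big)^2|\widehat F(\xi)|^2\,d\xi\,d\tau\\
&=|\theta_2|^{-1}\|B\|_2^2\,\|\widehat F\|_2^2\,\|\widehat G\|_2^2 .
\end{align*}
Taking $z=y+i$, $F=f/(\cdot-z)$ and $G=g/(\cdot-z)$ in \eqref{eq:general}, we obtain \eqref{eq:localpdo}.

\mb{\bf General symbols.} The frozen symbols $\sigma_{j,u}:=(\partial_x^j\sigma)(u,\cdot,\cdot)$, $j=0,1$, fall under the first case, uniformly in $u\in\R$. For $x\in I_y$, apply \eqref{eq:sob} on $I_y$ to the function $u\mapsto T_{\sigma_{0,u}}(f,g)(x)$. Its value at $u=x$ is $T_\sigma(f,g)(x)$, so
$$|T_\sigma(f,g)(x)|\le\sum_{j=0}^1\int_{I_y}|T_{\sigma_{j,u}}(f,g)(x)|\,du .$$
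Minkowski's inequality in $L^2(I_y)$ and the first case now give \eqref{eq:localpdo}.
\end{proof}

\section{Extension of Theorem \ref{thm:ms} to the range $1\le p_3\le2$}

The supports of the symbols were used only to check the hypotheses of Lemma \ref{lem:L2}. We therefore recover the following known complement to Theorem \ref{thm:ms} (see \cite{BS,RS1}) without splitting $\phi$.

\begin{proposition}
For $\phi\in\s(\R)$, inequality \eqref{eq:ms} holds for all exponents satisfying \eqref{eq:range}.
\end{proposition}

\begin{proof}
For $j=0,2$, the functions $m_n=\phi^{(j)}(\cdot-n)$ all have the same $L^1$ norm, and $\sum_n|m_n|$ is bounded. The proof of Proposition \ref{prop:local} thus applies with a constant depending on $\phi$, and Lemma \ref{lem:average} finishes the argument.
\end{proof}

\end{document}
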